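\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Net}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bV}{\overline V}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\coef}[5]{\left\lceil\begin{array}{cc}#1&#2\\#3&#4\end{array}\right\rceil_{#5}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
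\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{The bubble skein element in arbitrary rank and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the bubble skein element for every simple Lie algebra and arbitrary dominant colors. The coefficients are matrix entries of an explicit ordered product over the positive roots. For rectangular colors of $\fsl_N$ we give a second expansion, in linearly independent webs, whose coefficients are products of quantum integers and their inverses. It contains the formulas of Hajij and Yuasa and evaluates the corresponding theta graphs. We also prove that the quantum invariants of an adequate link with a self-dual color are stable to all orders, for every simple Lie algebra. This establishes the stability conjecture of Garoufalidis and Vuong in that case.
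\end{abstract}

\maketitle

\section{Introduction}

In \cite{Hajij} Hajij expanded a bigon of two Jones-Wenzl idempotents, the bubble skein element, in linearly independent crossingless diagrams. He used the expansion to evaluate the theta graph and the tail of the knot $8_5$. Yuasa \cite{Yuasa1} found the corresponding expansion for one-row colors of $\fsl_3$. In this paper we remove the restrictions on both the Lie algebra and the colors (Theorem \ref{general}). For rectangular colors of $\fsl_N$ we also obtain an expansion of the same shape as Hajij's, with the summation index replaced by a partition (Theorem \ref{rect}).

Bubbles were introduced in order to study tails. The existence of the tail of the colored Jones polynomial was conjectured by Dasbach and Lin \cite{DL}. Armond \cite{Armond} proved it for adequate links, and Garoufalidis and L\^e \cite{GL} proved stability to all orders for alternating links. Garoufalidis and Vuong \cite{GV} conjectured a form of stability to all orders for every knot, simple Lie algebra and ray of dominant weights, and proved it for torus knots in rank two. Yuasa \cite{Yuasa2} proved that the tail exists for one-row colors of $\fsl_3$ and adequate diagrams with antiparallel twist regions. Theorem \ref{stable} gives stability to all orders for every $B$-adequate link, every simple Lie algebra and every self-dual color. To our knowledge this is new even for $\fsl_2$. For negative links self-duality is not needed. We do not settle the conjecture for general alternating knots with colors that are not self-dual, nor for inadequate knots.

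Several ingredients are due to others. The product over positive roots comes from the dynamical Weyl group \cite{EV}. Its relation to norms of intertwiners is known in other normalizations (\cite[\S6]{EV}, \cite{Mudrov}), and we prove the version that we need. The rectangular case uses Macdonald's factorial Schur functions \cite{Macdonald} and the idea of recognizing them by their zeros, as in \cite{Okounkov}. Related determinants occur in recent work on rectangular HOMFLY-PT polynomials \cite{FZ,KM}. In the stability theorem, replacing crossings by projectors is Armond's idea, and the position in which we draw an adequate diagram is due to Ng \cite{Ng} and K\'alm\'an \cite{Kalman}.

\subsection{Plan of the paper}
Section \ref{skein} fixes notation and Section \ref{results} states the theorems. Section \ref{product} proves the product formula for intertwiners, and Section \ref{expansion} proves the two bubble expansions. Section \ref{applications} treats theta graphs and tails.

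\section{Skein theory}\label{skein}

We use the graphical calculus of quantum groups, with diagrams read upward. See \cite{Lusztig,NT,Turaev} for the standard facts recalled here.

Let $\g$ be a complex simple Lie algebra, with simple roots $\alpha_i$, Weyl vector $\rho$ and longest Weyl group element $w_0$. Short roots have squared length $2$. Choose an integer $D\geq1$ with $D(\lambda,\mu)\in\Z$ for all weights. The ground field is $\Q(u)$ and $q=u^D$. Put $[a]=(q^a-q^{-a})/(q-q^{-1})$, and write $[a]_i$ for the same expression in $q_i=q^{(\alpha_i,\alpha_i)/2}$. The algebra $U=U_q(\g)$ has coproduct
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
It contains elements $K_\eta$ for all weights $\eta$. The subalgebra $U_i$ is generated by $E_i,F_i,K_i^{\pm1}$, the subalgebra $U^-$ is generated by all the $F_i$, and $F_i^{(a)}=F_i^a/[a]_i!$. Modules are finite dimensional of type $1$, weight spaces are written $X[\eta]$, and $\tr$ is the quantum trace.

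Let $V_\lambda$ be the irreducible module with highest weight vector $v_\lambda^+$, quantum dimension $d_\lambda$ and dual $\bV_\lambda$. The cap $\ev:V_\lambda\otimes\bV_\lambda\to\Q(u)$ and the cup $\coev:\Q(u)\to V_\lambda\otimes\bV_\lambda$ compose to $d_\lambda$. The lowest weight vector $\bar v_\lambda\in\bV_\lambda$ is normalized by $\ev(v^+_\lambda\otimes\bar v_\lambda)=1$. We use two facts repeatedly.
\begin{itemize}
\item[(F1)] A tensor product of two irreducible modules is generated by the product of a highest and a lowest weight vector, in either order.
\item[(F2)] If $V_\nu$ occurs once in $V_\lambda\otimes V_\mu$, closing the $V_\mu$ strand of the projector onto it gives $(d_\nu/d_\lambda)\,\mathrm{id}$.
\end{itemize}

Fix a reduced word $w_0=s_{i_1}\cdots s_{i_L}$, and list the positive roots as $\beta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$. With $a_p=\ex{\lambda,\beta_p^\vee}$, define extremal vectors
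\[
v^0_\lambda=v^+_\lambda,\quad v^p_\lambda=F_{i_p}^{(a_p)}v^{p-1}_\lambda,\qquad
\bar v^0_\lambda=\bar v_\lambda,\quad \bar v^p_\lambda=E_{i_p}^{(a_p)}\bar v^{p-1}_\lambda .
\]
Then $v^-_\lambda:=v^L_\lambda$ is a lowest weight vector. Let $\iota:V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ send $v^+_{\lambda+\mu}$ to $v^+_\lambda\otimes v^+_\mu$. It also sends $v^-_{\lambda+\mu}$ to $v^-_\lambda\otimes v^-_\mu$. Let $\pi$ be the module map with $\pi\iota=1$. The projector $\iota\pi$ is the \emph{clasp}, which generalizes the Jones-Wenzl idempotent. Write $\bar\iota,\bar\pi$ for the transposes of $\pi,\iota$. The turnback maps are
\begin{align*}
T_k&=(1\otimes\ev\otimes1)(\iota\otimes\bar\iota):V_{\lambda+k}\otimes\bV_{\mu+k}\to V_\lambda\otimes\bV_\mu,\\
T_k^\dagger&=(\pi\otimes\bar\pi)(1\otimes\coev\otimes1):V_\lambda\otimes\bV_\mu\to V_{\lambda+k}\otimes\bV_{\mu+k}.
\end{align*}
We have $T_k(v^+_{\lambda+k}\otimes\bar v_{\mu+k})=v^+_\lambda\otimes\bar v_\mu$. By (F1), $T_k$ is onto and $T_kT_l=T_{k+l}$.

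\begin{definition}
Let $m,n,m',n',k,l$ be dominant weights with $m+k=m'+l$ and $n+k=n'+l$. The \emph{bubble skein element} (Figure \ref{fig}) is
\[
\B=\B^{m,n}_{m',n'}(k,l)=T_kT_l^\dagger:V_{m'}\otimes\bV_{n'}\to V_m\otimes\bV_n .
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6,font=\footnotesize]
\draw[->] (0,-2.2) node[below]{$m'$}--(0,2.2) node[above]{$m$};
\draw[<-] (4,-2.2) node[below]{$n'$}--(4,2.2) node[above]{$n$};
\draw (2,0) circle (1.2);
\node at (2,1.6){$k$}; \node at (2,-1.6){$l$};
\draw[fill=white] (-.4,-.2) rectangle (1.3,.2) (2.7,-.2) rectangle (4.4,.2);
\begin{scope}[xshift=10cm]
\draw[->] (0,-2.2) node[below]{$m'$}--(0,2.2) node[above]{$m$};
\draw[<-] (6,-2.2) node[below]{$n'$}--(6,2.2) node[above]{$n$};
\draw (.7,1.5) arc (180:360:2.3 and .9);
\draw (.7,-1.5) arc (180:0:2.3 and .9);
\node at (3,1){$\nu$}; \node at (3,-.2){$\nu+((k-l)^r)$};
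\node[left] at (0,0){$m-\nu$}; \node[right] at (6,0){$n-\nu$};
\draw[fill=white] (-.4,1.4) rectangle (1.1,1.8) (4.9,1.4) rectangle (6.4,1.8)
(-.4,-1.8) rectangle (1.1,-1.4) (4.9,-1.8) rectangle (6.4,-1.4);
\end{scope}
\end{tikzpicture}
\caption{The bubble $\B$ and the web $S_\nu T_{k-l}$}\label{fig}
\end{figure}

Let $g:V_m\to V_{m'}\otimes X$ and $g':V_{n'}\otimes X\to V_n$ be module maps. Bending two strands turns $g'$ into $g'':X\otimes\bV_n\to\bV_{n'}$. We call
\[
H(g,g')=(1\otimes g'')(g\otimes1):V_m\otimes\bV_n\to V_{m'}\otimes\bV_{n'}
\]
a \emph{rung} of color $X$. When $X$ runs over the irreducible modules and $g,g'$ run over bases, the rungs form a basis of this space of maps. Let $H(g,g')^\vee$ be the dual basis of $\Hom_U(V_{m'}\otimes\bV_{n'},V_m\otimes\bV_n)$ under the trace pairing.

For a vertex such as $g$ or $g'$, with two irreducible legs and one leg $X$, write $\ex g^\pm$ for its matrix coefficient between the vectors $v^\pm$ of the two irreducible legs. This is a vector of $X$ if $X$ is outgoing, and a linear form on $X$ if $X$ is incoming. For $\phi:V_m\otimes\bV_n\to X$ put $\ex\phi=\phi(v_m^+\otimes\bar v_n)$. By (F1), $\ex\phi$ determines $\phi$.

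Finally, let $\g=\fsl_N$ and $1\le r\le N/2$. Here an integer color $m$ stands for the rectangle $(m^r)$, that is, for the weight $m\omega_r$. Rectangles with more rows are dual to these. For a partition $\nu\subset(m^r)$ put $m-\nu=(m-\nu_r,\dots,m-\nu_1)$. The module $V_m$ occurs once in $V_{m-\nu}\otimes V_\nu$. Choosing an inclusion $\iota$ and its left inverse $\pi$, the formulas above define $T_\nu:V_m\otimes\bV_n\to V_{m-\nu}\otimes\bV_{n-\nu}$ and $T_\nu^\dagger$. The web
\[
S_\nu=T_\nu^\dagger T_\nu\in\End_U(V_m\otimes\bV_n)
\]
does not depend on these choices. For a cell $\square=(i,j)$ write $c(\square)=j-i$ for its content and $h(\square)$ for its hook length, and put
\[
(y)_\nu=\prod_{\square\in\nu}[y-c(\square)],\qquad
\delta_\nu=\prod_{\square\in\nu}\frac{[r+c(\square)]}{[h(\square)]}=\prod_{1\le i<j\le r}\frac{[\nu_i-\nu_j+j-i]}{[j-i]} .
\]

\section{Main results}\label{results}

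Let $X$ be a module, let $a,b\ge0$, and let $\eta$ be a weight with $\ex{\eta,\alpha_i^\vee}=a-b$. Define $\Gamma_i(a,b):X[s_i\eta]\to X[\eta]$ on $U_i$-strings as follows. If $j\ge\max(0,b-a)$ and $v\in X[\eta+j\alpha_i]$ is killed by $E_i$, then
\[
\Gamma_i(a,b)\,F_i^{(a-b+j)}v=(-1)^j\frac{[a]_i!\,[b]_i!}{[a+j+1]_i!\,[b-j]_i!}\,F_i^{(j)}v ,
\]
where the coefficient is zero for $j>b$. For dominant $\lambda,\mu$ put $a_p=\ex{\lambda,\beta_p^\vee}$, $b_p=\ex{\mu,\beta_p^\vee}$, $t_p=\ex{\rho,\beta_p^\vee}$, and
\[
\Gamma(\lambda,\mu)=\prod_{p=1}^L[t_p]_{i_p}\,\Gamma_{i_p}(a_p+t_p-1,\,b_p+t_p-1):\ X[w_0(\lambda-\mu)]\to X[\lambda-\mu].
\]
The factors are written from left to right in order of increasing $p$.

\begin{theorem}[The bubble expansion in arbitrary rank]\label{general}
Let $\g$ be any simple Lie algebra and let $\B=\B^{m,n}_{m',n'}(k,l)$ have arbitrary dominant colors.

(1) We have
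\[
\B=d_{m+k}\,d_{n+k}\sum_{X,g,g'}\Big(\ex{g'}^+\,\Gamma(l,k)\,\ex g^-\Big)\,H(g,g')^\vee .
\]

(2) For every module map $\phi:V_m\otimes\bV_n\to X$ there is $y\in X[w_0(m-n)]$ with $\ex\phi=\Gamma(m+k,n+k)y$. For each such $y$,
\[
\ex{\phi\B}=\Gamma(m',n')\,y .
\]
\end{theorem}

\begin{theorem}[The rectangular bubble expansion]\label{rect}
Let $\g=\fsl_N$, $1\le r\le N/2$, $m,n\ge0$ and $k\ge l\ge1$. Then
\[
\B^{m,n}_{m',n'}(k,l)=\sum_{\nu\subset(\min(m,n,l)^r)}\coef mnkl\nu S_\nu T_{k-l},
\]
the webs $S_\nu T_{k-l}$ are linearly independent, and
\[
\coef mnkl\nu=\frac{\delta_\nu^2\,(m)_\nu(n)_\nu}{(m+k)_{(l^r)}(n+k)_{(l^r)}}
\prod_{\square\in l-\nu}\frac{[k-c(\square)]\,[l-c(\square)]\,[m+n+k-l+N+c(\square)]}{[h(\square)]}.
\]
\end{theorem}

The case $l\ge k$ follows by reflection. For $(N,r)=(2,1)$, $\nu=(i)$ and $q=A^2$ this is \cite[Theorem 3.1]{Hajij}. The sign $(-1)^{i+l}$ there comes from the loop value $-[2]$ of the Kauffman bracket. The case $(N,r)=(3,1)$ is the one treated in \cite[\S4]{Yuasa1}.

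The theta graph $\Lambda(m,n,k)$ is the trace of $\B^{m,n}_{m,n}(k,k)$ composed with the clasp of $V_m\otimes\bV_n$.

\begin{proposition}\label{theta}
For rectangular colors of $\fsl_N$,
\[
\Lambda(m,n,k)=d_{m\omega_r+n\omega_{N-r}}\prod_{\square\in(k^r)}\frac{[k-c(\square)]\,[m+n+N+c(\square)]}{[m+k-c(\square)]\,[n+k-c(\square)]}.
\]
\end{proposition}

We return to arbitrary $\g$. A \emph{state system} consists of disjoint oriented circles $C$ in the plane, colored by nonzero dominant weights $\lambda_C$, and disjoint chords $e$. Each chord meets the circles only at its ends and joins two different circles. Read in a common direction, the two strands at $e$ carry modules $V_{\lambda_e}$ and $V_{\mu_e}$, where reversing a strand dualizes its color. Replace each chord by $t_e\ge1$ negative half twists of these two strands. If at every chord $t_e$ is even or $\lambda_e=\mu_e$, we obtain a colored link diagram, which we call \emph{coherently adequate}.

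\begin{theorem}\label{stable}
Let $J_n$ be the unreduced, blackboard framed quantum invariant of a coherently adequate diagram, with every color multiplied by $n\geq1$. For a suitable sign,
\[
f_n:=\pm q^{\,n^2\sum_et_e(\lambda_e,\mu_e)+2n\sum_C(\rho,\lambda_C)}J_n\ \in\ 1+q^2\Z[q^2].
\]
Moreover there are $\Phi_0,\Phi_1,\ldots\in\Z((q^2))$ such that, for every $K\ge0$,
\[
\lim_{n\to\infty}q^{-2Kn}\Big(f_n-\sum_{j=0}^K\Phi_j\,q^{2jn}\Big)=0
\]
in the $q$-adic topology.
\end{theorem}

Every $B$-adequate diagram colored by one self-dual weight is coherently adequate: use its all-$B$ state. This includes all reduced alternating diagrams. Self-duality is automatic in types $A_1$, $B$, $C$, $D_{2s}$, $E_7$, $E_8$, $F_4$ and $G_2$. Every negative diagram colored by one arbitrary weight is also coherently adequate: use its Seifert circles. For these knots and colors Theorem \ref{stable} proves the conjecture of \cite{GV}, whose variable is our $q^2$. That conjecture allows the $\Phi_j$ to depend quasi-polynomially on $n$, and here they are constant. Mirror images give the statements for heads.

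\section{A product formula for intertwiners}\label{product}

For an integer $t\ge1$ let $A_i(t)=[t]_i\Gamma_i(t-1,t-1)$, acting on the zero weight space of a module $Y$. On a vector in a $U_i$-string of dimension $2j+1$ it is the scalar $(-1)^j\prod_{s=1}^j[t-s]_i/[t+s]_i$. As a rational function of $q_i^t$, this is the inverse of the rank one dynamical Weyl group operator \cite[\S3]{EV}. The dynamical Weyl group operator of $w_0$ does not depend on the reduced word \cite[\S4.1]{EV}. Inverting this identity and specializing the dynamical weight to $0$ shows that
\begin{equation}\label{proj}
\Pi=A_{i_1}(t_1)\cdots A_{i_L}(t_L)\in\End Y[0]
\end{equation}
does not depend on the reduced word.

Now $t_1=1$, the operator $A_i(1)$ projects onto the $U_i$-invariants, and any $i$ can begin the word. Hence the image of $\Pi$ is $U$-invariant. Since $\Pi$ preserves submodules and fixes invariants, it is the isotypic projection onto $Y^U$.

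\begin{lemma}\label{rankone}
Let $\g=\fsl_2$ and $y\in X[b-a]$. In $V_a\otimes X\otimes V_b$, the coefficient of $v_a^-\otimes(\cdot)\otimes v_b^+$ in $A(t)(v_a^+\otimes y\otimes v_b^-)$ is
\[
(-1)^a[t]\,\Gamma_1(a+t-1,b+t-1)\,y .
\]
\end{lemma}

\begin{proof}
First let $t=1$, so $A(t)=\Pi$. We may take $X=V_c$ and $y=F^{(j')}v_c^+$, where $c=j+j'$ and $j'-j=a-b$. If $j>b$ there are no invariants and both sides vanish. Otherwise realize the three modules in tensor powers of $V_1=\ex{e_+,e_-}$. Use the Temperley-Lieb cup $e_+e_--qe_-e_+$, and the cap with values $-q^{-1}$ on $e_+e_-$ and $1$ on $e_-e_+$. Join $a$ to $c$ by $j'$ arcs, $c$ to $b$ by $j$ arcs, and $a$ to $b$ by $b-j$ arcs. This gives an invariant vector $I$ and an invariant form $I^*$. Then $\Pi=II^*/\theta$, where by \cite{KL}
\[
\theta=I^*(I)=(-1)^{a+j}\frac{[a+j+1]!\,[j]!\,[j']!\,[b-j]!}{[a]!\,[b]!\,[c]!}.
\]
We have $F^{(j)}v_c^+=\sum_wq^{-\mathrm{inv}(w)}w$. The sum is over words with $j$ letters $e_-$, and $\mathrm{inv}$ counts pairs in which $e_-$ precedes $e_+$. The Jones-Wenzl idempotent $P$ kills cups, so $Pw=q^{-\mathrm{inv}(w)}P(e_+^{j'}e_-^j)$. Summing over $w$ gives
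\[
P(e_+^{j'}e_-^j)=q^{jj'}\frac{[j]!\,[j']!}{[c]!}F^{(j)}v_c^+ .
\]
The relevant coefficient of $I$ is $(-q)^{a+j}P(e_+^{j'}e_-^j)$, while $I^*(v_a^+\otimes y\otimes v_b^-)=(-q)^{-a-j}q^{-jj'}$. Multiplying these and dividing by $\theta$ proves the case $t=1$.

Apply this case to the module $V_a\otimes X\otimes V_b$ with both outer colors equal to $t-1$. It expresses $A(t)$ as $(-1)^{t-1}[t]$ times a coefficient of $\Pi$ on $V_{t-1}\otimes V_a\otimes X\otimes V_b\otimes V_{t-1}$. The input vector lies in the submodule $V_{a+t-1}\otimes X\otimes V_{b+t-1}$. A second application of the case $t=1$ finishes the proof.
\end{proof}

For $y\in X[w_0(\lambda-\mu)]$ define $f^y_{\lambda,\mu}:V_\lambda\to X\otimes V_\mu$ by requiring
\begin{equation}\label{fy}
\tr(hf^y_{\lambda,\mu})=\ex h^-y\qquad\text{for all module maps }h:X\otimes V_\mu\to V_\lambda .
\end{equation}

\begin{proposition}\label{key}
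We have $\ex{f^y_{\lambda,\mu}}^+=\Gamma(\lambda,\mu)y$.
\end{proposition}

\begin{proof}
Let $Y=\bV_\lambda\otimes X\otimes V_\mu$. We compute in two ways the coefficient $y'\in X$ of $\bar v^0_\lambda\otimes(\cdot)\otimes v^0_\mu$ in $\Pi(\bar v^L_\lambda\otimes y\otimes v_\mu^L)$.

Cut the product (\ref{proj}) after its $p$th factor. If $E_iv=0$ then $U^-v$ is stable under $U_i$, so by induction
\[
U_{i_{p+1}}\cdots U_{i_L}v_\mu^L\subset U^-v^p_\mu .
\]
Thus the factors to the right of the cut produce, in $V_\mu$, only multiples of $v^p_\mu$ and vectors of lower weight. The same argument in the dual module shows that a vector of lower weight contributes nothing to the coefficient of $v^0_\mu$ under $U_{i_1}\cdots U_{i_p}$. The factor $\bV_\lambda$ is treated in the same way, with the order on weights reversed. So only the component $\bar v^p_\lambda\otimes X\otimes v^p_\mu$ contributes at each cut. Lemma \ref{rankone}, applied to each factor, gives
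\[
y'=(-1)^{\sum a_p}\,\Gamma(\lambda,\mu)y .
\]

Next choose bases $f^s:V_\lambda\to X\otimes V_\mu$ and $h_s:X\otimes V_\mu\to V_\lambda$ that are dual under the trace. Bending their $V_\lambda$ legs to the left gives dual bases of invariant vectors and invariant forms of $Y$. Therefore
\[
y'=c_1c_2\sum_s\ex{f^s}^+\,\ex{h_s}^-y=c_1c_2\ex{f^y_{\lambda,\mu}}^+ ,
\]
where $c_1$ is the coefficient of $\bar v^0_\lambda\otimes v^0_\lambda$ in the cup and $c_2$ is the value of the cap on $\bar v^L_\lambda\otimes v^L_\lambda$. The product of $c_1$ with the value of the cap on $\bar v^0_\lambda\otimes v^0_\lambda$ is the pivotal weight $q^{2(\rho,\lambda)}$. By $E_{i_p}$-invariance, passing from $p-1$ to $p$ multiplies the value of the cap by $(-q_{i_p})^{-a_p}$. Since $\prod_pq_{i_p}^{a_p}=q^{2(\rho,\lambda)}$, we get $c_1c_2=(-1)^{\sum a_p}$.
\end{proof}

\section{The bubble expansion formulas}\label{expansion}

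\subsection{Arbitrary colors}

\begin{proof}[Proof of Theorem \ref{general}]
(1) We must compute $\tr(H(g,g')\B)$. Cut the closed diagram along its three horizontal strands $l$, $X$, $k$, and rotate the right half through a half turn. This gives $\tr(H(g,g')\B)=\tr(f'f)$. Here $f:V_l\to X\otimes V_k$ and $f':X\otimes V_k\to V_l$ are the left partial traces of
\begin{align*}
(g\otimes1)\,\iota\pi&:V_{m'}\otimes V_l\to V_{m+k}\to V_m\otimes V_k\to V_{m'}\otimes X\otimes V_k,\\
\iota\pi\,(g'\otimes1)&:V_{n'}\otimes X\otimes V_k\to V_n\otimes V_k\to V_{n+k}\to V_{n'}\otimes V_l .
\end{align*}
For $h:X\otimes V_k\to V_l$, the number $\tr(hf)$ is the trace of the scalar operator $\pi(1\otimes h)(g\otimes1)\iota$ on $V_{m+k}$. Evaluating on the lowest weight vector gives $\tr(hf)=d_{m+k}\ex h^-\ex g^-$. Hence $f=d_{m+k}f^y_{l,k}$ with $y=\ex g^-$. In the same way, evaluation on the highest weight vector of $V_{n+k}$ gives $\tr(f'f)=d_{n+k}\ex{g'}^+\ex f^+$. Now apply Proposition \ref{key}.

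(2) Put $\phi^y_{\lambda,\mu}=(1\otimes\ev)(f^y_{\lambda,\mu}\otimes1)$, so that $\ex{\phi^y_{\lambda,\mu}}=\Gamma(\lambda,\mu)y$. Every module map $X\to V_\lambda\otimes\bV_\mu$ has the form $\psi_h=(h\otimes1)(1\otimes\coev)$, and (\ref{fy}) reads $\tr(\phi^y_{\lambda,\mu}\psi_h)=\ex h^-y$.

If $\ex h^-=0$, then the image of $\psi_h$ is killed by a linear form which generates the dual module, by (F1). Thus $h=0$. By duality, every module map $V_\lambda\otimes\bV_\mu\to X$ equals some $\phi^y_{\lambda,\mu}$.

We also have $T_l^\dagger\psi_h=\psi_{h'}$ with $h'=\pi(h\otimes1)(1\otimes\iota)$, and $\ex{h'}^-=\ex h^-$. Consequently
\[
\phi^y_{\lambda+l,\mu+l}\,T_l^\dagger=\phi^y_{\lambda,\mu}.
\]
Since $\ex{\phi T_k}=\ex\phi$, the equation $\ex\phi=\Gamma(m+k,n+k)y$ is equivalent to $\phi T_k=\phi^y_{m+k,n+k}$, so it has a solution. For any solution, $\phi\B=\phi^y_{m'+l,n'+l}T_l^\dagger=\phi^y_{m',n'}$.
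\end{proof}

\begin{remark}
For general colors the eigenvalues of a bubble need not lie in $\Q(u)$, so they have no scalar product formula. Take $\g=\fsl_3$, $m=n=m'=n'=\rho$, $k=l=\omega_1$ and $X=V_\rho$. At $u=1$, part (2) gives the operator $\frac{15}8A_1(2)A_2(4)A_2(5)^{-1}A_1(3)^{-1}$ on the Cartan subalgebra. It is conjugate to $\frac{15}8(1-\frac13P_1)(1-\frac1{10}P_2)$, where $P_i$ is the orthogonal projection onto the line of $\alpha_i$. The ordinary trace of $P_1P_2$ is $\frac14$, so the eigenvalues are $\frac3{128}(63\pm\sqrt{129})$.
\end{remark}

\subsection{Rectangular colors}

We use $\mathfrak{gl}_N$ weights and put $p=\min(m,n)$. By the Littlewood-Richardson rule, $V_m\otimes\bV_n$ is multiplicity free. Its summands are indexed by $\kappa\subset(p^r)$ and have highest weights
\begin{equation}\label{LR}
(m-\kappa_r,\dots,m-\kappa_1,0,\dots,0,\kappa_1-n,\dots,\kappa_r-n).
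\end{equation}
We identify an endomorphism with its eigenvalue, as a function of $\kappa$. Put
\[
M=m+n+N-1,\qquad z(x)=[x][M-x],\qquad z_j=z(\kappa_j+r-j).
\]
Note that $z(x)-z(y)=[x-y][M-x-y]$. Let $\varpi_a(z)=\prod_{b=0}^{a-1}(z-z(b))$. The factorial Schur function
\[
s_\nu(z_1,\dots,z_r)=\frac{\det\big(\varpi_{\nu_j+r-j}(z_i)\big)}{\det\big(\varpi_{r-j}(z_i)\big)}
\]
is a symmetric polynomial of degree $|\nu|$. For $\nu,\kappa\subset(p^r)$, the pattern of zeros in the numerator shows that $s_\nu$ vanishes at $\kappa$ unless $\kappa\supset\nu$, and does not vanish at $\kappa=\nu$. We include a proof of the following principal specialization for completeness.

\begin{lemma}\label{principal}
For every integer $y$,
\[
s_\nu\big(z(y),\dots,z(y+r-1)\big)=\delta_\nu\,(y)_\nu\,(M-r+1-y)_\nu .
\]
\end{lemma}

\begin{proof}
Both sides are Laurent polynomials in $q^y$ and $q^M$, so we may assume that $y$ and $M-y$ are large. For $0\le i<r$,
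\[
\varpi_a(z(y+i))=\frac{[y+i]!\,[M-y-i]!}{[y+r-1-a]!\,[M-y-a]!}\prod_{b=i+1}^{r-1}[y+b-a]\prod_{b=0}^{i-1}[M-y-b-a].
\]
The last two products form $q^{-(r-1)a}$ times a polynomial of degree less than $r$ in $q^{2a}$. With $a_j=\nu_j+r-j$, the determinant is therefore a factor independent of $\nu$ times
\[
\prod_{i<j}[a_i-a_j]\Big/\prod_j[y+r-1-a_j]!\,[M-y-a_j]! .
\]
Divide by the same expression for $\nu=\varnothing$.
\end{proof}

\begin{proposition}\label{square}
For $\nu\subset(p^r)$ we have $S_\nu=s_\nu(z_1,\dots,z_r)\big/\big(\delta_\nu^2\,(m)_\nu(n)_\nu\big)$.
\end{proposition}

\begin{proof}
Let $W$ be the vector representation. Let $\mathcal F_d\subset\End_U(V_m\otimes\bV_n)$ be spanned by the rungs whose colors are summands of $\overline W^{\otimes d}\otimes W^{\otimes d}$. These spaces increase with $d$, and $\mathcal F_d\mathcal F_{d'}\subset\mathcal F_{d+d'}$. Apply (\ref{LR}) to $V_m\otimes\bV_m$ and $V_n\otimes\bV_n$. It shows that the irreducible color of a nonzero rung has highest weight $(\gamma_1,\dots,\gamma_r,0,\dots,0,-\gamma_r,\dots,-\gamma_1)$ with $\gamma\subset(p^r)$, and that the color determines the rung up to a scalar. Hence
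\[
\dim\mathcal F_d\le\#\{\gamma\subset(p^r):|\gamma|\le d\}.
\]

A loop colored $\bigwedge^sW$ around both strands lies in $\mathcal F_s$. On a summand of highest weight $\eta$ it acts by the $s$th elementary symmetric function $e_s$ of the numbers $q^{2(\eta_i+\rho_i)}$. For the weight (\ref{LR}), $N-2r$ of these numbers are independent of $\kappa$. The others form the pairs $q^{m-n\pm(M-2(\kappa_j+r-j))}$. The product of such a pair is constant, and its sum is a nonconstant affine function of $z_j$. So for $s\le r$ the loop is a nonzero multiple of $e_s(z)$ plus a combination of the $e_{s'}(z)$ with $s'<s$. It follows that $\mathcal F_d$ contains all symmetric polynomials of degree at most $d$ in $z_1,\dots,z_r$. The $s_\tau$ with $\tau\subset(p^r)$ and $|\tau|\le d$ are independent by triangularity, so they form a basis of $\mathcal F_d$.

The web $S_\nu$ lies in $\mathcal F_{|\nu|}$. It factors through $V_{m-\nu}\otimes\bV_{n-\nu}$, whose highest weights are bounded entrywise by $m-\nu$. So it vanishes at $\kappa$ unless $\kappa\supset\nu$. Expand $S_\nu$ in the basis of $\mathcal F_{|\nu|}$. If some $\tau\ne\nu$ had a nonzero coefficient, evaluation at a smallest such $\tau$ would give a contradiction. Thus $S_\nu$ is a multiple of $s_\nu$.

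To find the multiple, assume $m\ge n$; the other case is symmetric. We evaluate at $\kappa=(n^r)$, the summand $V_{m-n}$. It occurs once in $V_{m-\nu}\otimes\bV_{n-\nu}$. Using $V_{m-\nu}\subset V_{m-n}\otimes V_{n-\nu}$, put $\psi=(1\otimes\ev)(\iota\otimes1)$ and $\psi^\dagger=(\pi\otimes1)(1\otimes\coev)$. By (F2), $\psi\psi^\dagger=d_{m-\nu}/d_{m-n}$. The module $V_m$ occurs once in $V_{m-n}\otimes V_{n-\nu}\otimes V_\nu$, and this copy lies in $V_{m-n}\otimes V_n$. Hence (F2) also gives $\psi T_\nu T_\nu^\dagger\psi^\dagger=d_m/d_{m-n}$. By the hook content formula, the eigenvalue of $S_\nu$ is
\[
\frac{d_m}{d_{m-\nu}}=\frac{(m+N-r)_\nu}{\delta_\nu\,(m)_\nu}.
\]
By Lemma \ref{principal}, the value of $s_\nu$ at the same point is $\delta_\nu(n)_\nu(m+N-r)_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
The $S_\nu$ are independent and $T_{k-l}$ is onto, so the webs $S_\nu T_{k-l}$ are independent.

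Write $\B=T_{k-l}(T_lT_l^\dagger)$. Then $\B=bT_{k-l}$, where $b(\kappa)$ is the eigenvalue of $T_lT_l^\dagger$ on the summand (\ref{LR}). It equals the eigenvalue of $T_l^\dagger T_l=S_{(l^r)}$ on the same summand of $V_{m+k}\otimes\bV_{n+k}$. There the summand has index $\kappa+(k^r)$, and $M$ is replaced by $M+2k$. Since $s_{(l^r)}=\prod_i\varpi_l(z_i)$, Proposition \ref{square} gives
\[
b=\frac{\prod_{i=1}^r\prod_{j=0}^{l-1}(z_i-y_j)}{(m+k)_{(l^r)}(n+k)_{(l^r)}},\qquad y_j=z(j-k).
\]
Write the Vandermonde determinant of the $r+l$ variables $z_i,y_j$ in the monic basis $\varpi_a$. Its Laplace expansion is the dual Cauchy identity \cite{Macdonald}
\[
\prod_{i,j}(z_i-y_j)=\sum_{\nu\subset(l^r)}(-1)^{|l-\nu|}s_\nu(z_1,\dots,z_r)\,s_{(l-\nu)^{\mathsf T}}(y_0,\dots,y_{l-1}),
\]
where $\mathsf T$ denotes the transposed partition. Apply Lemma \ref{principal} with $l$ variables and $y=-k$. Transposition negates contents, so
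\[
(-1)^{|l-\nu|}s_{(l-\nu)^{\mathsf T}}(y_0,\dots,y_{l-1})=\prod_{\square\in l-\nu}\frac{[l-c(\square)]\,[k-c(\square)]\,[M-l+1+k+c(\square)]}{[h(\square)]}.
\]
The terms with $\nu\not\subset(p^r)$ vanish at every $\kappa$. Substituting Proposition \ref{square} in the others gives the theorem.
\end{proof}

\section{Applications}\label{applications}

\subsection{The theta graph}

\begin{proof}[Proof of Proposition \ref{theta}]
The clasp of $V_m\otimes\bV_n$ projects onto the summand $\kappa=\varnothing$, where $S_\nu=0$ for $\nu\ne\varnothing$. So $\Lambda(m,n,k)$ is $d_{m\omega_r+n\omega_{N-r}}$ times the coefficient with $l=k$ and $\nu=\varnothing$. Now use $\prod_{\square\in(k^r)}[k-c(\square)]/[h(\square)]=1$.
\end{proof}

\subsection{The head and the tail of adequate links}

The proof of Theorem \ref{stable} does not use the expansions above. They enter when a tail is to be computed, as in Corollary \ref{eight}. We first bound the degree of a network, and then approximate $f_n$ very closely by rational functions of $u^n$.

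Extend scalars to real Puiseux series in $u$, ordered so that $u$ is positive and infinitesimal, with valuation $\val u=1$. Each irreducible module has a positive definite form for which $E_i^*=F_iK_i$ and $K_\eta^*=K_\eta$, and tensor products carry the product forms. The valuation of a vector or an operator is the least valuation of its entries in orthonormal bases. It does not depend on the bases, and $\val(ST)\ge\val S+\val T$. Isometries and orthogonal projectors have nonnegative valuation. We use the following standard consequences of unitarity for real $q>0$ \cite[Chapter 2]{NT}.
\begin{itemize}
\item[(F3)] Each cup has the form $\sum_bq^{-(\rho,\wt b)}b\otimes b'$, for orthonormal weight bases $(b)$ and $(b')$ of its two factors. Caps are the adjoints of cups.
\item[(F4)] The braiding satisfies $\sigma_{V,V'}^*=\sigma_{V',V}$. The double braiding acts on $V_\nu\subset V_\lambda\otimes V_\mu$ by $q^{\chi(\nu)-\chi(\lambda)-\chi(\mu)}$, where $\chi(\nu)=(\nu,\nu+2\rho)$.
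\end{itemize}

K\'alm\'an \cite[proof of the main theorem]{Kalman} showed that a state system can be isotoped so that each circle has one maximum and one minimum and every chord is horizontal. (His fronts are turned here through a right angle.) Fix such a position and multiply all colors by $n$. Given operators $Y_e\in\End_U(V_{n\lambda_e}\otimes V_{n\mu_e})$, insert $Y_e$ at the chord $e$. Let $\Net(Y_e)$ be the value of the resulting network multiplied by $q^{2n\sum_C(\rho,\lambda_C)}$.

\begin{lemma}\label{bound}
We have $\val\Net(Y_e)\ge\sum_e\val Y_e$. If every $Y_e$ is the clasp, then $\val(\Net(Y_e)-1)>0$.
\end{lemma}

\begin{proof}
Multiply the cup and the cap of each circle $C$ by $q^{n(\rho,\lambda_C)}$. By (F3) they then have valuation zero, which proves the inequality.

For the second claim, work modulo positive valuation. Each cup puts a unit highest weight vector on the left side of its circle and a unit lowest weight vector on the right side. A chord cannot have its left end on the left side of a circle and its right end on the right side of another, since each circle would then lie inside the other. So the vector at a chord has the type highest$\,\otimes\,$highest, lowest$\,\otimes\,$lowest or lowest$\,\otimes\,$highest.

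The clasp $P$ of $V_\lambda\otimes V_\mu$ fixes vectors of the first two types. For a unit vector $w\in V_\lambda$, (F2) and (F3) give
\[
\sum_bq^{-2(\rho,\wt b)}\,\|P(w\otimes b)\|^2=d_{\lambda+\mu}/d_\lambda .
\]
The leading term of the right side is $q^{-2(\rho,\mu)}$. Thus $\|P(w\otimes b)\|^2\equiv1$ when $b$ has highest weight. As $P$ is an orthogonal projector, $P(w\otimes b)\equiv w\otimes b$. So all clasps act as the identity, and each cap pairs with its cup to give $1$.
\end{proof}

A \emph{ladder} is a ribbon graph in the complement of two vertical strands, with colors and coupons independent of $n$. When the strands are colored $V$ and $V'$, it acts on $V\otimes V'$ by an element of $U\otimes U$ that does not depend on $V,V'$.

\begin{lemma}\label{ladders}
For irreducible $V$ and $V'$, ladders span $\End_U(V\otimes V')$.
\end{lemma}

\begin{proof}
Every endomorphism is a rung, so it is enough to realize each of its two vertices. A strand colored $W$ that hooks once around $V$ defines a module map $\overline W\otimes W\to V\otimes\bV=\End V$. By triangularity of the $R$-matrix, the images of these maps contain $K_{2\eta}$ for all dominant $\eta$, or for all antidominant $\eta$, according to the direction of the hook. These operators span all operators that are scalar on each weight space, including the projection onto the highest weight line. By (F1) the map is onto for some $W$. By semisimplicity, every vertex on the strand $V$ is then a hook followed by a coupon. The same holds for $V'$.
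\end{proof}

Consider one chord and drop the index $e$. Put $\xi=\lambda+\mu$. Let $\mathcal C$ be the set of nonnegative integer combinations $\beta$ of simple roots such that $(\beta,\alpha_i)\le0$ whenever $(\xi,\alpha_i)=0$. Put $\hgt\beta=2D(\rho,\beta)$. Every summand of $V_{n\lambda}\otimes V_{n\mu}$ is $V_{n\xi-\beta}$ for some $\beta\in\mathcal C$. Let $P_\beta$ be the isotypic projector, which may be zero. There is a constant $C_0$ such that, for $\beta\in\mathcal C$,
\begin{equation}\label{cone}
\hgt\beta\le C_0\,(\xi,\beta),\qquad n\xi-\beta\text{ is dominant for }n\ge C_0\hgt\beta .
\end{equation}
The second statement is clear. For the first, write $\beta=\beta'+\beta''$, where $\beta''$ collects the simple roots orthogonal to $\xi$. Then $(\beta'',\beta)\le0$, so $\|\beta''\|\le\|\beta'\|=O((\xi,\beta))$.

Let $R=q^{tn^2(\lambda,\mu)}\sigma^{-t}$ be the normalized twist region. It is the identity on the image of the clasp $P_0$. By (F4), $R^*R$ is a scalar on each isotypic component, and when $P_\beta\neq0$,
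\begin{equation}\label{twist}
\val(RP_\beta)=\tfrac{tD}2\big((\beta,n\xi)+(\beta,n\xi-\beta)+2(\beta,\rho)\big)\ge\frac{n\hgt\beta}{2C_0}.
\end{equation}
The network with operators $R_e$ is the link diagram, with isometries between isomorphic colors inserted on some strands. Along each component these compose to $\pm1$. So we may define the sign in Theorem \ref{stable} by $f_n=\Net(R_e)$.

\begin{lemma}\label{generic}
Fix $\beta\in\mathcal C$. There are a nonzero $a(x)\in\Q(u)[x]$ and a $\Q(u)[x]$-linear combination $G(x)$ of ladders such that, for all large $n$ and $x=u^n$,
\[
\val G\ge0,\qquad GP_\beta=aRP_\beta,\qquad GP_\gamma=0\quad\text{if }\gamma\ne\beta,\ \hgt\gamma\le\hgt\beta .
\]
\end{lemma}

\begin{proof}
Recall that $V_{n\lambda}=U^-/\sum_iU^-F_i^{\,n\ex{\lambda,\alpha_i^\vee}+1}$. So for $n\ge n_1$ its weight spaces $V_{n\lambda}[n\lambda-\gamma]$ with $\hgt\gamma\le\hgt\beta$ are identified with fixed vector spaces. Between these spaces, every element of $U$ has matrix entries that are Laurent polynomials in $x=u^n$. The same holds for $V_{n\mu}$. It also holds for $R$ on the tensor product, because the normalization removes the exponent that is quadratic in $n$.

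The highest weight vectors of weight $n\xi-\gamma$ form the kernel of a matrix of Laurent polynomials. After increasing $n_1$, these kernels have bases that are rational in $x$ and specialize to bases for every $n\ge n_1$. Ladders and $R$ act on them by block diagonal matrices that are rational in $x$. By Lemma \ref{ladders}, finitely many ladders span all such block diagonal matrices at $x=u^{n_1}$. Hence they span them over $\Q(u,x)$. Express $RP_\beta$ in this way and clear denominators.

A fixed ladder is a composite of maps independent of $n$ and of braidings of $V_{n\lambda}$ or $V_{n\mu}$ with fixed modules. By (F4) its valuation is at least $-O(n)$. Multiplying $G$ and $a$ by a power of $x$ gives $\val G\ge0$.
\end{proof}

Call a sequence $g_n\in\Q((u))$ \emph{expandable} if there are $\Psi_s\in\Q((u))$, $s\in\Z$, zero for $s\ll0$, such that for every $K$
\[
\val\Big(g_n-\sum_{s\le K}\Psi_su^{sn}\Big)-Kn\longrightarrow+\infty .
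\]
The $\Psi_s$ are unique. Expandable sequences form a ring that contains the rational functions of $u^n$. If for every $K$ a sequence differs from an expandable one by terms of valuation at least $Kn$, then it is expandable.

\begin{proposition}\label{expandable}
For any fixed elements $\beta_e\in\mathcal C_e$, the sequence $\Net(R_eP_{\beta_e})$ is expandable.
\end{proposition}

\begin{proof}
Take $a_e,G_e$ from Lemma \ref{generic}. It suffices to treat $g_n=\Net(a_eR_eP_{\beta_e})$. Below, $C$ denotes positive integers independent of $n$ and $d$, which may increase from line to line. For $M\ge0$ let
\[
\cO_M=\Big\{\sum_{s\ge0}c_sx^s:\ c_s\in\Q((u)),\ \val c_s\ge-sM\Big\}=\Q[[u,x/u^M]] .
\]

\emph{Step 1: approximation at a chord.} Let $Z$ be a loop colored $V_\rho$ around the two strands, multiplied by $q^{2(\rho,n\xi+\rho)}$. It acts on the image of $P_\gamma$ by $\zeta_\gamma(u^n)$, where
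\[
\zeta_\gamma(x)=u^{\hgt\gamma}\sum_\eta\dim V_\rho[\eta]\;x^{2D(\rho-\eta,\xi)}u^{2D(\rho-\eta,\rho-\gamma)} .
\]
These polynomials have bounded degree. If $M\xi-\gamma$ is dominant, then $\zeta_\gamma\in u^{\hgt\gamma}(1+u\cO_M)$. In particular $\val\zeta_\gamma(u^n)=\hgt\gamma$ whenever $n\xi-\gamma$ is dominant.

List the elements of $\mathcal C$ of height greater than $\hgt\beta$ as $\gamma_1,\gamma_2,\dots$, in order of nondecreasing height. Then $\hgt\gamma_j\to\infty$. Also $\hgt\gamma_j\le Cj$, since $\mathcal C$ contains all positive multiples of some simple root. For $d\ge1$ and $n\ge Cd$ put
\[
Y_d=G\prod_{j=1}^d\frac{Z-\zeta_{\gamma_j}}{\zeta_\beta-\zeta_{\gamma_j}},\qquad x=u^n .
\]
The difference $Y_d-aRP_\beta$ vanishes on all isotypic components except those indexed by $\gamma_{j'}$ with $j'>d$. On these its valuation is at least $\sum_{j\le d}(\hgt\gamma_j-\hgt\beta)$, by (\ref{cone}). Let $\varphi(d)$ be the least of these sums over all chords. Then $\varphi$ increases and $\varphi(d)/d\to\infty$. By multilinearity and Lemma \ref{bound},
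\begin{equation}\label{approx}
\val\big(\Net(Y_{e,d})-g_n\big)\ge\varphi(d)\qquad(n\ge Cd).
\end{equation}

\emph{Step 2: the approximations are rational in $u^n$.} Put
\[
w_d=\prod_e\prod_{j\le d}u^{-\hgt\beta_e}\big(\zeta_{\beta_e}-\zeta_{\gamma_{e,j}}\big).
\]
This is a polynomial of degree at most $Cd$ and a unit of $\cO_{Cd}$, and it divides $w_{d+1}$. The product $w_d\,\Net(Y_{e,d})$ is a combination of networks with only ladders and at most $d$ loops at each chord. The coefficients are polynomials in $x$ of degree at most $Cd$.

In such a network the state circles form a zero framed unlink. They bound disjoint disks, which the rest of the graph meets in $O(d)$ strands with colors from a fixed finite set. Decompose the strands through each disk into irreducibles $V_\nu$, so that $\|\nu\|=O(d)$. A circle colored $V_{n\lambda_C}$ around $V_\nu$ acts by the character of $V_{n\lambda_C}$ at $q^{\pm2(\nu+\rho)}$. By the Weyl character formula this is a Laurent polynomial in $x=u^n$ with exponents $O(d)$. What remains of the network does not depend on $n$. Therefore
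\[
\Net(Y_{e,d})=F_d(u^n),\qquad F_d=p_d/w_d,
\]
for a Laurent polynomial $p_d$ of degree at most $Cd$. By Lemma \ref{bound}, $\val p_d(u^n)\ge0$ for large $n$, so $p_d$ has no negative powers of $x$.

\emph{Step 3: interpolation.} Suppose that a polynomial $Q$ has degree at most $M$ and that $\val Q(u^n)\ge E$ for $M\le n\le2M$. Then $Q\in u^E\cO_{2M}$. This follows from Lagrange's formula, because each factor $(x-u^j)/(u^n-u^j)$ with $M\le j\ne n\le2M$ lies in $\cO_{2M}$. Apply this to $Q=w_{d+1}(F_{d+1}-F_d)$, using (\ref{approx}). We obtain
\[
F_d\in\cO_{Cd},\qquad F_{d+1}-F_d\in u^{\varphi(d)}\cO_{Cd},
\]
where the first statement comes from $Q=p_d$. Now fix $C$. The coefficient of $x^s$ in $F_d$ converges, as $d\to\infty$, to some $\Psi_s$. The error has valuation at least $\inf_{d'\ge d}(\varphi(d')-Csd')$.

Given $K\ge0$, take $d=\lfloor n/(2C(K+1))\rfloor$. The terms of $F_d(u^n)$ with $s>K$ have valuation at least $(K+1)(n-Cd)\ge(K+\frac12)n$. The errors in the coefficients with $s\le K$, and the error in (\ref{approx}), have valuations that grow faster than linearly in $n$. So $g_n$ is expandable.
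\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By (\ref{twist}) and Lemma \ref{bound}, $\val(f_n-1)>0$. L\^e's integrality theorem \cite{Le} says that the quantum invariant of a link with irreducible colors lies in $q^a\Z[q^{\pm2}]$ for some rational $a$. Hence $f_n\in1+q^2\Z[q^2]$.

Write $f_n=\sum\Net(R_eP_{\beta_e})$, summing over all choices of the $\beta_e$. For each $H$, only finitely many choices have all $\hgt\beta_e\le H$. Their sum is expandable by Proposition \ref{expandable}. The other terms have valuation at least $nH/(2C_0)$, by (\ref{twist}) and Lemma \ref{bound}. So $f_n$ is expandable, and $\Psi_s=0$ for $s<0$ because $\val f_n=0$.

We show by induction that $\Psi_s\in\Z((q^2))$ if $2D\mid s$, and that $\Psi_s=0$ otherwise. The series $\Psi_s$ is the limit of $u^{-sn}(f_n-\sum_{s'<s}\Psi_{s'}u^{s'n})$, which lies in $u^{-sn}\Z((u^{2D}))$ by the induction hypothesis. If $2D\mid s$ the claim follows. If not, consecutive values of $n$ give disjoint sets of exponents, so the limit is zero. Put $\Phi_j=\Psi_{2Dj}$.
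\end{proof}

The proof shows that the tail $\Phi_0$ is the limit of the normalized networks with a clasp at every chord. The bubble expansions apply to the bigons of these networks. Here is the simplest example.

\begin{corollary}\label{eight}
Color the figure-eight knot by the $\fsl_{2r}$ weight $n\omega_r$ and divide its invariant by that of the unknot. The tail of this sequence is
\[
\prod_{i=1}^r(q^{2i};q^2)_\infty,\qquad\text{where }(a;q^2)_\infty=\prod_{j\ge0}(1-aq^{2j}).
\]
\end{corollary}

\begin{proof}
The weight $\omega_r$ is self-dual. The state system of the standard diagram consists of three circles joined in a triangle, with $t_e=1,1,2$. Its network of clasps is $\pm\Lambda(n,n,n)$. In Proposition \ref{theta}, write $[a]=q^{1-a}(1-q^{2a})/(1-q^2)$ and discard powers of $q$. The factors $1-q^2$ cancel, and $d_{2n\omega_r}/d_{n\omega_r}$ tends to $1$. The factors $[n-c(\square)]$ in row $i$ give $(q^{2i};q^2)_\infty$ in the limit. All other factors have arguments greater than $n$, so their product tends to $1$.
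\end{proof}

\end{document}
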